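\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,times}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\G}{\mathbb{G}}
\newcommand{\dimH}{\dim_{\mathcal H}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{introA}{Theorem 3.1}
\newtheorem*{introB}{Theorem 4.1}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\title[On self-similar horizontal curves and potentials]{On self-similar horizontal curves and potentials for sub-Laplacians}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In this paper we give a short proof of a theorem of Ma and Qing: if a potential for a sub-Laplacian puts a set at infinite conformal distance, then the set has Hausdorff dimension at most $(Q-2)/2$. We add up the dilates of the conformal factor into one locally integrable function and use Fubini's theorem to find a self-similar horizontal curve of finite conformal length. No polar coordinates are needed, so the theorem holds in every homogeneous Carnot group with $Q>2$, polarizable or not. We also recover the applications in CR, quaternionic CR and octonionic CR geometry under a weaker curvature assumption.
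\end{abstract}

\maketitle

\section{Introduction}

In this paper we revisit the estimate of Ma and Qing \cite{MQ1} on the size of singular sets of potentials for sub-Laplacians. Our aim is an elementary proof that uses no special structure of the group. For background on Carnot groups we refer to \cite{BLU}.

Let $\G=(\R^N,\circ,\delta_\lambda)$ be a homogeneous Carnot group of homogeneous dimension $Q>2$, and let $\Gamma$ be the fundamental solution of its sub-Laplacian $\Delta_\G$. A finite nonnegative Borel measure $\mu$ has the potential
$$
R^\mu(x)=\int\Gamma(y^{-1}\circ x)\,d\mu(y).
$$
We prove the following.

\begin{introA}
Let $u:\G\to[0,\infty]$ be a Borel function with $u\le R^\mu$ almost everywhere, and let $S\subset\G$. Suppose that
$$
\int_0^1u(\gamma(t))^{\frac2{Q-2}}\,dt=\infty
$$
for every horizontal curve $\gamma\in C[0,1]\cap C^\infty(0,1]$ of speed at most $1$ with $\gamma(0)\in S$. Then $\dimH S\le\frac{Q-2}2$.
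\end{introA}

The case $u=R^\mu$ contains the main result of Ma and Qing, \cite[Theorem 3.4]{MQ1}. They assume in addition that $\G$ is polarizable, that $S$ is compact and that $R^\mu\to\infty$ along the curves, and they require divergence along all $C^1$ horizontal curves.

The exponent in this estimate goes back to Schoen and Yau \cite{SY} in conformal geometry; see \cite{MQ0} for the potential theoretic approach there. The CR case was treated by Chanillo and Yang \cite{CY}. We know two proofs for polarizable groups. The one in \cite{MQ1} combines a Giraud type inequality, the existence of subsets with upper regular Hausdorff measure, and the continuity of their Riesz potentials; its H\"older step needs $Q\ge4$. The one in \cite{MQ2} goes through capacity, thin sets and the Wiener criterion. Both obtain their curves from the horizontal polar coordinates of Balogh and Tyson \cite{BT}, which is why they assume polarizability.

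We keep a plan that is already present in Karakhanyan's work on the sphere \cite{Ka} and in \cite{CY,MQ2}: find a point near which $\mu$ is small, then find a curve of finite length from that point. The simplification is in the second step. Let $c$ be a horizontal arc from some point $\delta_{1/2}v$ to $v$. Its dilates $\delta_{2^{-k}}c$ fit together into a curve issuing from the origin. The line integral of a function $f$ over this curve equals the line integral over $c$ of the single function
$$
F(z)=\sum_{k\ge0}2^{-k}f(\delta_{2^{-k}}z).
$$
So we need only one arc on which one locally integrable function is integrable, and no estimate for that arc. Chow's theorem and Fubini's theorem provide it.

Averaging over translates of a fixed path, as we do in Lemma \ref{Lem:pairs}, is the device in Varopoulos' proof of the Poincar\'e inequality on groups \cite{Va}. The lemma itself is a smooth version of the main equivalence class property of \cite{JJRRS}. Proposition \ref{Prop:curve} plays the role of a pencil of curves in the sense of Semmes \cite{Se}; such pencils exist in complete doubling spaces with a $1$-Poincar\'e inequality \cite{DEKS,FO}. Our proofs do not use these results.

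The geometric application can also be proved directly, without Moser iteration.

\begin{introB}
Let $S$ be a compact subset of a bounded open set $\Omega\subset\G$. Let $u\in C^\infty(\Omega\setminus S)$ be positive, with $(\Delta_\G u)^+\in L^1(\Omega\setminus S)$. If the sub-Riemannian metric $u^{\frac4{Q-2}}g_0$ is complete near $S$, then $\dimH S\le\frac{Q-2}2$.
\end{introB}

Here $g_0$ is the standard metric on the horizontal distribution. This theorem contains \cite[Theorems 4.2 and 4.3]{MQ1}, and it removes one of the two integrability conditions imposed there on the negative part of the scalar curvature.

The paper is arranged in three further sections. In Section \ref{Sect:curves} we construct the curves, and in Section \ref{Sect:size} we prove Theorem \ref{Thm:main}. Section \ref{Sect:geo}, which is not needed for that proof, contains the geometric applications.

\section{On horizontal curves in homogeneous Carnot groups}\label{Sect:curves}

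In this section we fix notation and then build a curve from the origin along which a given function is integrable.

\subsection{Notation and standard facts}
Let $Z_1,\dots,Z_{N_1}$ be the left invariant generators of $\G$ and let $V$ be their span. The metric $g_0$ makes them orthonormal, $\nabla=(Z_1,\dots,Z_{N_1})$, and $\Delta_\G=\sum Z_i^2$. A $C^1$ curve is horizontal if its velocity lies in $V$, and its speed is measured by $g_0$. We write $d$ for the Carnot--Carath\'eodory distance, $B(x,r)$ for its balls, and $|x|=d(0,x)$. We use the following facts from \cite[Chapters 1, 5 and 19]{BLU}.

\begin{itemize}
\item[(G1)] Lebesgue measure $m$ is invariant under left and right translations, and $m(\delta_\lambda E)=\lambda^Qm(E)$. Left translations and dilations preserve horizontality. The former preserve speed, and $\delta_\lambda$ multiplies it by $\lambda$.
\item[(G2)] (Chow--Rashevsky) Every element of $\G$ is a finite product of elements $\exp(tZ_i)$ with $t\in\R$.
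\item[(G3)] $\Gamma(x^{-1})=\Gamma(x)$, $\Gamma(\delta_\lambda x)=\lambda^{2-Q}\Gamma(x)$, and $\Gamma(x)$ is comparable to $|x|^{2-Q}$. We set $\Gamma(0)=\infty$.
\end{itemize}

By (G1) and (G3), $\Gamma\in L^q_{\rm loc}$ whenever $q(Q-2)<Q$. By (G3), the distance $d$ and the gauge $\Gamma^{1/(2-Q)}$ used in \cite{MQ1} give the same Hausdorff dimension $\dimH$.

\subsection{Joining almost every pair of points}
By an \emph{arc} we mean a smooth horizontal curve $c:[0,1]\to\G$ that is constant near $0$ and near $1$. The concatenation of two arcs, each run at double speed, is again an arc.

\begin{lemma}\label{Lem:pairs}
Let $F:\G\to[0,\infty]$ be Borel and locally integrable. Then almost every pair $(x,y)\in\G\times\G$ is joined by an arc $c$ with $\int_0^1F(c(t))\,dt<\infty$.
\end{lemma}

\begin{proof}
By the Vitali--Carath\'eodory theorem, $F$ has a lower semicontinuous, locally integrable majorant. So we may assume that $F$ is lower semicontinuous. Fix a smooth function $\chi$ with $\chi=0$ on $(-\infty,\frac13]$ and $\chi=1$ on $[\frac23,\infty)$. For $Y=(Y_1,\dots,Y_n)\in V^n$ let
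$$
c_Y(t)=\exp(\chi(nt)Y_1)\circ\exp(\chi(nt-1)Y_2)\circ\cdots\circ\exp(\chi(nt-n+1)Y_n).
$$
This is an arc from $0$ that runs through $n$ horizontal segments in turn. Put
$$
J(x,Y)=\int_0^1F(x\circ c_Y(t))\,dt,\qquad P=\{(x,c_Y(1)):\ J(x,Y)<\infty\},
$$
where $Y$ ranges over all the spaces $V^n$. By Fatou's lemma the sets $\{J\le j\}$ are closed in $\G\times V^n$. Hence $P$ is $\sigma$-compact, and in particular measurable.

Given $w\in\G$, use (G2) to choose $Y$ with $c_Y(1)=w$. For every ball $B$, right invariance gives
$$
\int_BJ(x,Y)\,dx=\int_0^1\int_{B\circ c_Y(t)}F(z)\,dz\,dt<\infty,
$$
since the sets $B\circ c_Y(t)$ lie in one compact set. So for each $w$ we have $(x,w)\in P$ for almost every $x$. By Fubini's theorem, $P$ has full measure. If $(x,w)\in P$, then some $x\circ c_Y$ is an arc of the required kind from $x$ to $x\circ w$. Since the map $(x,w)\mapsto(x,x\circ w)$ preserves measure, the lemma follows.
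\end{proof}

\subsection{Self-similar curves}

\begin{proposition}\label{Prop:curve}
Let $f:\G\to[0,\infty]$ be Borel, and suppose that
$$
F(z)=\sum_{k\ge0}2^{-k}f(\delta_{2^{-k}}z)
$$
is locally integrable. Then there is a horizontal curve $\gamma\in C[0,1]\cap C^\infty(0,1]$ of speed at most $1$ such that $\gamma(0)=0$ and $\int_0^1f(\gamma(t))\,dt<\infty$.
\end{proposition}

\begin{proof}
For almost every $(v,z)$, the conclusion of Lemma \ref{Lem:pairs} holds for both pairs $(\delta_{1/2}v,z)$ and $(z,v)$. Fix one such $(v,z)$. Concatenation gives an arc $c$ from $\delta_{1/2}v$ to $v$ with $\int_0^1F(c(t))\,dt<\infty$. Define $\gamma(0)=0$ and
$$
\gamma\big(2^{-k-1}(1+t)\big)=\delta_{2^{-k}}c(t)\qquad\text{for }t\in[0,1],\ k\ge0.
$$
Consecutive pieces meet at $\gamma(2^{-k})=\delta_{2^{-k}}v$ and are constant near the junction. So $\gamma$ is smooth and horizontal on $(0,1]$. It is continuous at $0$ because $c$ is bounded, and by (G1) its speed is at most twice the maximal speed of $c$. Moreover,
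$$
\int_0^1f(\gamma(t))\,dt=\sum_{k\ge0}2^{-k-1}\int_0^1f(\delta_{2^{-k}}c(t))\,dt=\frac12\int_0^1F(c(t))\,dt<\infty.
$$
Replacing $\gamma(t)$ by $\gamma(\epsilon t)$ with $\epsilon$ small makes the speed at most $1$.
\end{proof}

\section{On the dimension of singular sets of potentials}\label{Sect:size}

In this section we prove the main theorem and then compare its hypothesis with that of \cite{MQ1}. From now on $p=\frac2{Q-2}$.

\subsection{The main theorem}

\begin{theorem}\label{Thm:main}
Let $\G$ be a homogeneous Carnot group with $Q>2$, and let $\mu$ be a finite nonnegative Borel measure on $\G$. Let $u:\G\to[0,\infty]$ be a Borel function with $u\le R^\mu$ almost everywhere, and let $S\subset\G$. Suppose that
\begin{equation}\label{Equ:complete}
\int_0^1u(\gamma(t))^p\,dt=\infty
\end{equation}
for every horizontal curve $\gamma\in C[0,1]\cap C^\infty(0,1]$ of speed at most $1$ with $\gamma(0)\in S$. Then $\dimH S\le\frac{Q-2}2$.
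\end{theorem}

\begin{proof}
Fix $s$ with $\frac{Q-2}2<s<Q-2$, so that $ps>1$, and let
$$
I(x)=\int d(x,y)^{-s}\,d\mu(y).
$$

\emph{Step 1: $I=\infty$ on $S$.} Suppose that $I(x)<\infty$ for some $x\in S$. After a left translation, $x=0$. Let $q=\max\{1,p\}$, so that $q(Q-2)<Q$, and fix a ball $B=B(0,a)$. Then
$$
\|\Gamma(y^{-1}\circ z)\|_{L^q(B,\,dz)}\le C|y|^{-s}\qquad\text{for all }y\ne0,
$$
with $C$ depending on $a$. Indeed, the left side is at most $\|\Gamma\|_{L^q(B(0,3a))}$ if $|y|\le2a$, and at most $C|y|^{2-Q}$ if $|y|>2a$. By homogeneity,
$$
R^\mu(\delta_rz)=r^{2-Q}\int\Gamma\big((\delta_{1/r}y)^{-1}\circ z\big)\,d\mu(y),
$$
so Minkowski's inequality gives $\|u(\delta_rz)\|_{L^q(B,\,dz)}\le Cr^{2-Q+s}I(0)$ for all $r>0$. As $p\le q$, H\"older's inequality now yields $\int_Bu(\delta_rz)^p\,dz\le Cr^{ps-2}$. Therefore
$$
\int_B\sum_{k\ge0}2^{-k}u(\delta_{2^{-k}}z)^p\,dz\le C\sum_{k\ge0}2^{-k(ps-1)}<\infty.
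$$
Proposition \ref{Prop:curve} with $f=u^p$ gives a curve that violates \eqref{Equ:complete}.

\emph{Step 2: covering.} Let $\sigma>s$ and $x\in S$. There are arbitrarily small radii $r$ with $\mu(B(x,r))>r^\sigma$. Otherwise a sum over dyadic annuli would give $I(x)\le C+C\sum_k2^{-k(\sigma-s)}<\infty$.

Given $\epsilon>0$, the $5r$-covering lemma \cite[Theorem 1.2]{He} selects, among these balls with $r<\epsilon$, disjoint ones $B(x_i,r_i)$ such that the balls $B(x_i,5r_i)$ cover $S$. Since
$$
\sum_ir_i^\sigma\le\sum_i\mu(B(x_i,r_i))\le\mu(\G),
$$
we get $\mathcal H^\sigma(S)<\infty$. Now let $s$ and $\sigma$ decrease to $\frac{Q-2}2$.
\end{proof}

\subsection{Remarks on the hypothesis}

\begin{remark}
In \cite[Theorem 3.4]{MQ1}, $\mu$ is a Radon measure supported in a bounded domain $D$, so it is finite. (If $D$ is unbounded and $R^\mu\not\equiv\infty$, the part of $\mu$ outside a large ball contributes a function that is bounded near the compact set $S$, and it may be discarded.) The curves there are defined on an interval $[0,\delta]$. This makes no difference: if $\gamma$ violates \eqref{Equ:complete}, then $t\mapsto\gamma(\epsilon t)$ has finite integral over $[0,\delta]$ and stays in $D$ when $\epsilon$ is small. Thus that theorem follows from Theorem \ref{Thm:main} with $u=R^\mu$.

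Our curve has bounded speed, so its conformal length $\int u(\gamma)^p|\dot\gamma|\,dt$ is finite too. Hence the theorem also holds with conformal length in place of the integral in \eqref{Equ:complete}.
\end{remark}

\begin{remark}
Our curves come to rest at their corners, which the hypothesis in \cite{MQ1} allows. One can also obtain $C^1$ curves of constant positive speed, like those of \cite{BT}. For this, redefine an arc as a $C^1$ horizontal curve of constant positive speed that has direction $Z_1$ at both ends, and concatenate at constant speed. The proofs above are unchanged once we replace the $c_Y$ by a continuous family of such arcs from $0$ that has a $\sigma$-compact parameter set and reaches every point.

To find this family, note that by (G2) and Sard's theorem some map
$$
\Phi(t)=\exp(t_1Y_1)\circ\cdots\circ\exp(t_nY_n),\qquad Y_j\in\{\pm Z_1,\dots,\pm Z_{N_1}\},
$$
is a submersion at some $t^*\in(0,\infty)^n$. Appending the reversed segments, we may assume $\Phi(t^*)=0$. Since $N_1\ge2$, we can insert fixed horizontal turns before, between and after the segments, so that the direction is continuous and equals $Z_1$ at both ends. Dilate the turns by $\epsilon$. The new endpoint $\Phi_\epsilon(t)$ is smooth in $(\epsilon,t)$, and $\Phi_0=\Phi$. By the implicit function theorem, for a fixed small $\epsilon>0$ the set $\Phi_\epsilon((0,\infty)^n)$ contains a neighborhood of $0$. The dilates of these arcs form the required family.
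\end{remark}

\section{Geometric applications}\label{Sect:geo}

In this section we show that a complete conformal factor is dominated by a potential, so that Theorem \ref{Thm:main} applies. We truncate the conformal factor, as in \cite{MQ1}, and we cut off with the distance function of the complete metric, following Gaffney \cite{Ga}.

\subsection{Complete conformal metrics}
Let $S$ be a compact subset of a bounded open set $\Omega$, and let $u\in C^\infty(\Omega\setminus S)$ be positive. In the metric $u^{\frac4{Q-2}}g_0$, a horizontal curve in $\Omega\setminus S$ has length $\int u(\gamma)^p|\dot\gamma|\,dt$. Fix an open set $U$ with $S\subset U\Subset\Omega$, and let $\rho(x)\in[0,\infty]$ be the distance from $x$ to $\Omega\setminus U$ in this metric. We take \emph{completeness near $S$} in its Hopf--Rinow form:
\begin{equation}\label{Equ:rho}
\rho(x)\to\infty\quad\text{as }x\to S.
\end{equation}

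\begin{theorem}\label{Thm:geo}
Let $\G$ be a homogeneous Carnot group with $Q>2$, and let $S$, $\Omega$, $u$ be as above. If $f=(\Delta_\G u)^+\in L^1(\Omega\setminus S)$ and $u^{\frac4{Q-2}}g_0$ is complete near $S$, then $\dimH S\le\frac{Q-2}2$.
\end{theorem}

Adding to $S$ the components of $\Omega\setminus S$ on which $\rho=\infty$ keeps it compact and preserves the hypotheses. So we assume that $\rho$ is finite on $\Omega\setminus S$. There it is locally Lipschitz with respect to $d$, and $|\nabla\rho|\le u^p$ almost everywhere. On $S$ we set $u=\rho=\infty$ and $f=0$.

\begin{lemma}\label{Lem:truncate}
For every $k>0$ we have $\Delta_\G\min\{u,k\}\le f$ in the sense of distributions on all of $\Omega$.
\end{lemma}

\begin{proof}
Let $w=(k-u)^+$. On $\Omega\setminus S$, Kato's inequality gives $-\Delta_\G w\le f$ weakly. The functions $\eta_j=\min\{1,(j+1-\rho)^+\}$ vanish near $S$ by \eqref{Equ:rho}, and they increase to $1$ on $\Omega\setminus S$. The sets $A_j=\{j<\rho<j+1\}\subset U$ are disjoint, so $m(A_j)\to0$. Since $u<k$ where $w>0$,
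\begin{equation}\label{Equ:cutoff}
|\nabla\eta_j|\le k^p\,\mathbf 1_{A_j}\quad\text{almost everywhere on }\{w>0\}.
\end{equation}
Fix $0\le\phi\in C_c^\infty(\Omega)$ and put $\psi=\phi\eta_j$. Testing with $\psi^2w$ gives
$$
\int\psi^2|\nabla w|^2\le4\int w^2|\nabla\psi|^2+2\int fw\psi^2.
$$
By \eqref{Equ:cutoff} the right side is bounded in $j$, so $\phi\nabla w\in L^2(\Omega\setminus S)$. Testing with $\psi$ gives
$$
\int f\phi\ge\int\nabla w\cdot\nabla\psi=-\int\eta_jw\,\Delta_\G\phi+\int(\phi\nabla w-w\nabla\phi)\cdot\nabla\eta_j.
$$
The field $\phi\nabla w-w\nabla\phi$ is square integrable and vanishes almost everywhere on $\{w=0\}\setminus S$. By \eqref{Equ:cutoff}, the last integral is $O(m(A_j)^{1/2})$. Letting $j\to\infty$ and using $w=0$ on $S$, we obtain $-\Delta_\G w\le f$ on $\Omega$. Finally, $\min\{u,k\}=k-w$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Thm:geo}]
Fix $0\le\zeta\in C_c^\infty(\Omega)$ with $\zeta=1$ near $S$, and put $v_k=\zeta\min\{u,k\}$. For large $k$ we have $u<k$ on the support of $\nabla\zeta$, so Lemma \ref{Lem:truncate} gives
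$$
\Delta_\G v_k\le h:=\zeta f+|2\nabla\zeta\cdot\nabla u+u\Delta_\G\zeta|\in L^1(\G).
$$
Thus $\mu_k=h-\Delta_\G v_k$ is a nonnegative measure, supported in $\operatorname{supp}\zeta$, with total mass $\int h$. A subsequence converges weakly to a finite measure $\mu$.

For $0\le\phi\in C_c^\infty(\G)$, the potential $R^\phi$ of $\phi\,dx$ is smooth and nonnegative, and $-\Delta_\G R^\phi=\phi$. Hence, along the subsequence,
$$
\int v_k\phi=\langle-\Delta_\G v_k,R^\phi\rangle\le\int R^\phi\,d\mu_k\longrightarrow\int R^\phi\,d\mu=\int\phi R^\mu,
$$
where the last equality uses the symmetry of $\Gamma$. By monotone convergence, $\zeta u\le R^\mu$ almost everywhere.

It remains to check \eqref{Equ:complete} for $\zeta u$. Suppose that it fails for some $\gamma$. Since $\zeta u=\infty$ on $S$, there is a small $t_1>0$ with $\gamma(t_1)\notin S$ and $\zeta=1$ on $\gamma([0,t_1])$. Let $t_0$ be the last time before $t_1$ at which $\gamma$ lies in $S$. For $t_0<t<t_1$,
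$$
\rho(\gamma(t))\le\rho(\gamma(t_1))+\int_{t_0}^{t_1}u(\gamma(\tau))^p\,d\tau<\infty.
$$
This contradicts \eqref{Equ:rho} as $t\downarrow t_0$. So Theorem \ref{Thm:main} applies.
\end{proof}

\subsection{CR, quaternionic CR and octonionic CR geometry}
Let $\mathsf N$ be a complex, quaternionic or octonionic Heisenberg group, with standard contact form $\theta_0$. The form $\theta=u^{\frac4{Q-2}}\theta_0$ has horizontal metric $u^{\frac4{Q-2}}g_0$. Its scalar curvature and volume form satisfy
\begin{equation}\label{Equ:yamabe}
-b\,\Delta_{\mathsf N}u=R_\theta\,u^{\frac{Q+2}{Q-2}},\qquad dv_\theta=u^{\frac{2Q}{Q-2}}\,dv_{\theta_0},
\end{equation}
where $b>0$ is a constant and $dv_{\theta_0}$ is a multiple of Lebesgue measure (see \cite[Section 4.1]{MQ1} and the references there).

\begin{corollary}
Let $S$ be a compact subset of a bounded open set $\Omega\subset\mathsf N$, and let $\theta=u^{\frac4{Q-2}}\theta_0$ on $\Omega\setminus S$ be complete near $S$. If
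$$
R_\theta^-\in L^{\frac{2Q}{Q+2}}(\Omega\setminus S,dv_\theta),
$$
in particular if $R_\theta\ge0$, then $\dimH S\le\frac{Q-2}2$.
\end{corollary}

\begin{proof}
By \eqref{Equ:yamabe}, the hypothesis says that $(\Delta_{\mathsf N}u)^+\in L^{\frac{2Q}{Q+2}}(\Omega\setminus S,dx)$. This space is contained in $L^1$ because $\Omega$ is bounded, so Theorem \ref{Thm:geo} applies.
\end{proof}

This gives \cite[Theorems 4.2 and 4.3]{MQ1}, without the further assumption made there that $R_\theta^-\in L^r(dv_\theta)$ for some $r>Q/2$.

\end{document}
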